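\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\title{Non-Abelian Vortices at Fixed Particle Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vortices in a chiral superfluid carry Majorana zero modes, and in mean-field
theory their statistics is non-Abelian. Mean-field theory does not conserve
the number of particles, and it has been an open question whether this
statistics survives in an isolated liquid. We prove that it does for a class
of interacting, number-conserving fermion Hamiltonians on a two-dimensional
lattice with $2n$ pinned vortices, such as half-quantum vortices. At fixed
particle number the ground states are exactly the $2^{n-1}$ projected BCS
states. The gap above them is at least an inverse power of the system size for
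short-range interactions, and at least a constant for infinite-range ones.
Local measurements do not distinguish these states, and braiding acts on them
by Ivanov's matrices up to an overall phase. The errors in the last two
statements are exponentially small in the distance between the vortices. This
remains true when the braid encloses a finite fraction of the sample.
\end{abstract}

\section{INTRODUCTION}

The half-quantum vortex was first proposed for superfluid $^3$He-A
\cite{VolMin}. The cores of vortices in chiral superfluids were later found
to hold a fermion level at exactly zero energy
\cite{KopninSalomaa,Volovik1999}. In two dimensions the half-quantum vortex
has one such level, and the corresponding operator is a Majorana fermion
\cite{ReadGreen}. Two consequences are singled out in Volovik's review
\cite{Review}. Each vortex contributes an entropy $\frac12\ln2$, and the
exchange of two vortices is a non-Abelian operation of order four, up to a
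phase \cite{Ivanov}. The review ends by listing the statistics of these
defects among the open problems.

Both consequences were derived from the Bogoliubov--de Gennes (BdG)
equations, whose ground states are superpositions of different particle
numbers. An isolated liquid has a definite number $N$. Lin and Leggett
\cite{LL1} examined BdG states projected on fixed $N$. For two vortices they
found a correction to the Berry phase of the order of the fraction of the
sample enclosed by the path. For four vortices, the smallest number that
carries a qubit, they left open whether the braiding matrix is changed. They
also questioned the degeneracy and the local indistinguishability of the
states, and later returned to the problem without reaching a definite answer
\cite{LL2}.

Most of the progress has been made for wires. Number-conserving bilinear
operators that annihilate BCS states were used in dissipative state
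preparation \cite{Diehl}. They led to exactly solvable ladders with
Majorana-like edge modes \cite{Iemini,Lang}. Lapa and Levin
\cite{LapaLevin1,LapaLevin2} proved the degeneracy and its stability for wires
coupled to a reservoir of Cooper pairs. Measurement-based braiding was analysed
in Ref.~\cite{Knapp}. Martin and Agarwal \cite{MartinAgarwal} found that gates
on projected states of disconnected wires are less protected than in
mean-field theory. The work closest to ours is that of Wang, Xu, Pu and Hazzard
\cite{Wang}. They constructed number-conserving Hamiltonians for which the
projected states of a $p_x+ip_y$ superfluid with vortices are exact ground
states, and they left the Berry matrix at fixed $N$ for future work. To our
knowledge it has also not been proved that these are all the ground states, or
that there is a gap above them.

Here we settle these three questions for lattice Hamiltonians of the type
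introduced in Ref.~\cite{Wang}. The construction of the Hamiltonians is theirs,
and the mean-field braiding rule is Ivanov's. What is new is the determination
of the ground space, the bounds on the gap, and the proof that the local
properties and the braiding matrices survive the projection on fixed $N$.
The result is stated in Sec.~3 and proved in Secs.~4--6.

\section{MAJORANA FERMIONS ON VORTICES}

Consider a square lattice on an $L\times L$ torus. Each site has a fixed number
of fermion modes, spin included, and there are $M$ modes in all. We split every
mode into two Hermitian operators and obtain $\eta_x$, $x=1,\dots,2M$, with
$\{\eta_x,\eta_y\}=\delta_{xy}$. By $|x-y|$ we mean the distance between the
corresponding sites in the maximum norm. For $f\in\mathbb{C}^{2M}$ put
$\eta(f)=\sum_xf_x\eta_x$. Then
\begin{equation}
\eta(f)^\dagger=\eta(\bar f),\qquad \{\eta(f),\eta(g)\}=f^Tg,\qquad
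[\hat N,\eta(f)]=\eta(\tau f),
\end{equation}
and $\|\eta(f)\|\le\|f\|$. Here $\hat N$ is the particle number, and the
particle--hole matrix $\tau$ is on-site, Hermitian and antisymmetric, with
$\tau^2=1$. We write $p_\pm=(1\pm\tau)/2$.

The BdG Hamiltonian $h$ is an imaginary antisymmetric matrix. Let $\Pi$ project
on its states of negative energy, with the zero modes of the $2n$ vortices
excluded. Then $\bar\Pi=\Pi^T$ projects on the states of positive energy, and
\begin{equation}
1=\Pi+\bar\Pi+\Pi_0,\qquad \Pi_0=\sum_{a=1}^{2n}u_au_a^T,
\label{resolution}
\end{equation}
where the $u_a$ are real and orthonormal. Only this orthogonal decomposition is
used below, so an exponentially small splitting of the zero modes of $h$ plays
no role.

With $e_x$ the standard basis vectors, the quasiparticle annihilation operators
are $\alpha_x=\eta(\Pi e_x)$, and the Majorana operators are
$\gamma_a=\sqrt2\,\eta(u_a)$. The mean-field ground space $\cG$ is the common
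kernel of the $\alpha_x$. It has dimension $2^n$, and the $\gamma_a$ act on it
irreducibly. We denote the projector on $\cG$ by $P$.

Each $\alpha_x$ is the sum of a part $\alpha_x^+=\eta(p_+\Pi e_x)$ that adds a
particle and a part $\alpha_x^-=\eta(p_-\Pi e_x)$ that removes one. Both have
norm at most 1, and
\begin{equation}
\{\alpha_x^\pm,\alpha_y^\pm\}=0,\qquad
\{\alpha_x^+,\alpha_y^-\}=\omega_{xy}=-\tfrac12(\bar\Pi\tau\Pi)_{xy}=-\omega_{yx}.
\label{algebra}
\end{equation}
The matrix $\omega_{xy}$ measures the pairing. In a homogeneous state its
magnitude in momentum space is the BCS amplitude
$|\Delta_{\bf k}|/2E_{\bf k}$. We need two properties of the mean-field state.

(a) \emph{Localization.} The vortex positions obey $|r_a-r_b|\ge R$ for
$a\ne b$, and
\begin{equation}
|\Pi_{xy}|\le C_0e^{-|x-y|/\xi},\qquad |u_a(x)|\le C_0e^{-|x-r_a|/\xi}.
\label{localization}
\end{equation}

(b) \emph{Condensate.} Every square of side $\ell$ contains indices $z,w$ with
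$|\omega_{zw}|\ge\omega>0$.

No spatial symmetry is assumed, so the state may be disordered. From now on
$c$ and $C$ denote positive constants that depend only on $n$, $C_0$, $\xi$,
$\ell$, $\omega$ and the number of modes per site.

When the vortices move, $\Pi$ and $u_a$ depend smoothly on $t\in[0,1]$, and we
require (a) and (b) at all $t$. Kato's generator \cite{Kato} for the
decomposition (\ref{resolution}) is the real antisymmetric matrix
\begin{equation}
k=\dot\Pi\Pi+\dot{\bar\Pi}\bar\Pi+\sum_a\dot u_au_a^T .
\end{equation}
It satisfies $\dot\Pi=[k,\Pi]$ and $\dot u_a=ku_a$. Put
$\hat k=\frac12\sum k_{xy}\eta_x\eta_y$, and define the unitary $W(t)$ by
$\dot W=\hat kW$, $W(0)=1$. It carries $\cG(0)$ to $\cG(t)$ and $\gamma_a(0)$
to $\gamma_a(t)$. We measure the length of the path by
\begin{equation}
\cL=\int_0^1dt\sum_{x,y}|k_{xy}|\,e^{|x-y|/\xi}.
\end{equation}

A braid is a path at whose end $\Pi$ is restored and the $u_a$ are permuted up
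to signs. We allow the path to close only after a gauge transformation that
changes the sign of some of the fermion modes. Such a transformation commutes
with $\hat N$, and it is included in $W(1)$ and in all holonomies without
further mention. Let $B$ be the restriction of $W(1)$ to $\cG$. In an
elementary exchange $\gamma_a\to\pm\gamma_b$ and $\gamma_b\to\pm\gamma_a$, while
the other modes are unchanged. The two signs are opposite, because $B$ commutes
with the fermion parity, which on $\cG$ is proportional to
$\gamma_1\cdots\gamma_{2n}$. This is Ivanov's rule \cite{Ivanov}:
\begin{equation}
B\propto\exp\left(\pm\frac{\pi}{4}\gamma_b\gamma_a\right).
\label{Ivanov}
\end{equation}

Properties (a) and (b) are those of ordinary lattice vortices. Take a gapped
nearest-neighbour $p_x+ip_y$ Hamiltonian with odd Chern number. Thread a flux
$\pi$ through a plaquette by reversing the bonds along a cut. For a
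half-quantum vortex this is done in one of two independent spin components. On
the infinite lattice the essential spectrum keeps its gap, and the number of
zero modes is odd \cite{DeNittis}. A hop to the next plaquette is the
continuous reversal of one more bond, during which this number stays odd.
Among antisymmetric matrices of odd size, those with three or more zero modes
have codimension 3. By transversality, a small term near the core therefore
leaves exactly one zero mode, first for the static vortex and then along each
of the finitely many kinds of hop. By compactness all other levels stay at
$|E|\ge g>0$.

Now put $2n$ such vortices on the torus, and let $\tilde u_a$ be their zero
modes cut off at distance $R/4$. Since the modes decay exponentially,
$\|h\tilde u_a\|$ is exponentially small in $R$. A smooth partition of unity on
the scale $R$ gives $h^2+g^2\sum_a\tilde u_a\tilde u_a^T\ge g^2-O(1/R)$. Hence
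$h$ has exactly $2n$ exponentially small levels, and all others have $|E|>g/2$.
The Combes--Thomas estimate \cite{CombesThomas}, by which the resolvent decays
exponentially away from the spectrum, now gives (a). The $u_a$ are obtained by
symmetric orthonormalization of the vectors $\Pi_0\tilde u_a$. Away from the
cores $\Pi$ is exponentially close to a gauge transform of the homogeneous
projector, and this gives (b). Finally, $\dot h$ is supported at the cores. So,
for $\xi$ chosen large enough, $\cL$ is at most a constant times the number of
hops.

\section{VORTICES AT FIXED PARTICLE NUMBER}

Following Ref.~\cite{Wang}, introduce the bilinear operators
\begin{equation}
A_{xy}=\alpha_x^+\alpha_y^-+\alpha_y^+\alpha_x^-
=\alpha_x^+\alpha_y+\alpha_y^+\alpha_x .
\label{A}
\end{equation}
The first form shows that $A_{xy}$ conserves the particle number, and the
second that it annihilates $\cG$. It therefore annihilates $P_N\cG$, where
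$P_N$ is the projector on $N$ particles. We consider two Hamiltonians,
\begin{equation}
H_{\rm loc}=\sum_{|x-y|\le2\ell}A_{xy}^\dagger A_{xy},\qquad
H_\infty=\frac1M\sum_{x,y}A_{xy}^\dagger A_{xy}.
\label{H}
\end{equation}
Both conserve $\hat N$ and contain only one- and two-body terms. The couplings
of $H_{\rm loc}$ decay exponentially with distance. Those of $H_\infty$ have
infinite range, as in the reduced BCS Hamiltonian. There is no reservoir of
pairs in either.

Put $N_0=\tr(p_+\Pi)$. We shall see that the mean particle number in $\cG$ lies
between $N_0$ and $N_0+n$. We take any integer $N$ such that
\begin{equation}
|N-N_0|\le\sqrt M
\label{window}
\end{equation}
along the whole path. This range is of the order of the width of the BCS number
distribution. For the lattice vortices of Sec.~2, $N_0$ changes only by a
bounded amount during the motion. Let $\cG_N$ be the part of $\cG$ with parity
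$(-1)^N$. It has dimension $2^{n-1}$, and $P_N\cG=P_N\cG_N$.

Our result is the following. \emph{Assume {\rm(a)}, {\rm(b)} and
{\rm(\ref{window})}. There are constants $R_0$ and $\epsilon>0$, independent of
$L$, such that for $R\ge R_0$ three statements hold.}

(i) \emph{In the $N$-particle sector both Hamiltonians {\rm(\ref{H})} have the
ground space $P_N\cG$. It has zero energy and dimension $2^{n-1}$. The gaps
above it satisfy}
\begin{equation}
{\rm gap}(H_\infty)\ge c,\qquad {\rm gap}(H_{\rm loc})\ge cL^{-p},\qquad
p=2+2\log_2(4/\omega).
\label{gaps}
\end{equation}
In particular $G=PP_NP$ is invertible on $\cG_N$, and $J=P_NG^{-1/2}$ maps
$\cG_N$ unitarily onto the ground space.

(ii) \emph{Let $O$ be a number-conserving operator supported in any region of
diameter at most $\epsilon R$. The region may contain a vortex core. Then there
is a number $\lambda$ with}
\begin{equation}
\|J^\dagger OJ-\lambda\|\le Ce^{-cR}\|O\| .
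\label{local}
\end{equation}

(iii) \emph{Let $B_N$ be the adiabatic holonomy {\rm\cite{Kato,WilczekZee}} of
the $N$-particle ground space along a braid. Then there is a phase $\varphi_N$
such that, on $\cG_N$,}
\begin{equation}
\|J^\dagger B_NJ-e^{i\varphi_N}B\|\le C(1+\cL)\,e^{-cR}.
\label{braid}
\end{equation}

Since $L\ge R$, we may take $M$ to be large in all the proofs.

\section{GROUND STATES AND ENERGY GAP}

The idea is to extend an $N$-particle state of small energy to the neighbouring
particle numbers, in such a way that the sum of all these states is almost a
mean-field ground state.

We begin with the operators $K_\pm=\sum_x(\alpha_x^\pm)^\dagger\alpha_x^\pm$.
For a Hermitian matrix $X$ write $[X]=\sum\bar X_{xy}\eta_x\eta_y$. Then
$[X]+[\bar X]=\tr X$, and $0\le[X]\le\tr X$ if $X\ge0$. We have $\hat N=[p_-]$,
$K_-=[p_-\Pi p_-]$ and $K_+=[p_+\Pi p_+]=N_0-[p_-\bar\Pi p_-]$. With
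Eq.~(\ref{resolution}) this gives
\begin{equation}
K_--K_+=\hat N-N_0-Z,\qquad 0\le Z=[p_-\Pi_0p_-]\le n,\qquad K_\pm\le M-n .
\label{difference}
\end{equation}
For the indices $z,w$ of property (b), Eq.~(\ref{algebra}) shows that every
vector $\phi$ obeys
\begin{equation}
\omega\|\phi\|\le\|\alpha_z^+\phi\|+\|\alpha_w^-\phi\| .
\label{pair}
\end{equation}
Squaring and summing over disjoint squares, we get $K_++K_-\ge2\kappa M$ with
a constant $0<\kappa<1$. Together with Eq.~(\ref{difference}) this implies
\begin{equation}
\kappa M/2\le K_\pm\le M-n\qquad\hbox{for $m$ particles, }|m-N_0|\le\kappa M/2 .
\label{Kbounds}
\end{equation}
For $\Psi\in\cG$ one has $\alpha_x^+\Psi=-\alpha_x^-\Psi$. Hence in any
normalized mean-field ground state
\begin{equation}
\langle K_+\rangle=\langle K_-\rangle\ge\kappa M,\qquad
N_0\le\langle\hat N\rangle\le N_0+n .
\label{means}
\end{equation}

In $K_\pm$ and in $H_\infty$ the vectors $\Pi e_x$ may be replaced by an
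orthonormal basis of the range of $\Pi$, which we label by $i$. The $\alpha_i$
are then canonical fermions, and the number of quasiparticles
$\cN=\sum_i\alpha_i^\dagger\alpha_i$ obeys $\cN\ge1-P$. Introduce auxiliary
bosons $b_i$ and the supercharges
\begin{equation}
Q_\pm=\sum_ib_i^\dagger\alpha_i^\pm,\qquad Q=Q_++Q_- .
\end{equation}
By Eq.~(\ref{algebra}), $Q_\pm^2=\{Q_+,Q_-\}=0$. This is the algebra of
$\partial$ and $\bar\partial$ in complex geometry, and what follows is a
quantitative use of the standard Hodge argument. The Laplacians are
\begin{equation}
\Delta_\pm=\{Q_\pm,Q_\pm^\dagger\}
=K_\pm+\sum_{i,j}\{\alpha_i^\pm,(\alpha_j^\pm)^\dagger\}\,b_i^\dagger b_j .
\label{Laplacian}
\end{equation}
The last term vanishes on states without bosons, and lies between 0 and 1 on
states with one boson. We identify the physical states with those without
bosons. For them
\begin{equation}
\|Q_\pm\psi\|^2=\langle\psi|K_\pm|\psi\rangle,\quad
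\|Q\psi\|^2=\langle\psi|\cN|\psi\rangle,\quad
\|Q_+Q_-\psi\|^2=\frac M2\langle\psi|H_\infty|\psi\rangle .
\label{norms}
\end{equation}

\emph{Spreading over particle numbers.} Let $\Phi=\sum_m\Phi_m$ be a physical
state, decomposed by particle number, and fix $\Lambda\ge1$. Let $m,m'$ have the
same parity and lie in the interval $|m-N_0|\le\Lambda\sqrt M$. Suppose that
the components of $Q\Phi$ with particle number in this interval have norm at
most $\rho$. We claim that
\begin{equation}
\|\Phi_m\|\le C_\Lambda\left(\|\Phi_{m'}\|+\rho\right).
\label{spread}
\end{equation}
Put $s_m^\pm=\|Q_\pm\Phi_m\|$. The component of $Q\Phi$ with $m-1$ particles is
$Q_-\Phi_m+Q_+\Phi_{m-2}$, so $|s_m^--s_{m-2}^+|\le\rho$. By
Eqs.~(\ref{difference}) and (\ref{Kbounds}), $s_m^+=(1+O(M^{-1/2}))s_m^-$. At
most $\Lambda\sqrt M$ steps lead from $m'$ to $m$. Therefore
$s_m^-\le C_\Lambda(s_{m'}^-+\sqrt M\rho)$. By Eq.~(\ref{Kbounds}), $s_m^-$ is
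comparable to $\sqrt M\|\Phi_m\|$, and the claim follows.

\emph{Degeneracy.} We use the Bloch--Messiah theorem \cite{BlochMessiah} in the
following form. In the vacuum of one complete set of Bogoliubov quasiparticles,
the total occupation of any other complete set is distributed as a sum of at
most $M$ independent variables with values in $[0,2]$. The joint eigenvectors
of the operators $i\gamma_{2j-1}\gamma_{2j}$ form an orthonormal basis of $\cG$
made of such vacua. In each of them the variance of $\hat N$ is at most $M$.
With Eq.~(\ref{means}) we get $\|(\hat N-N_0)\Psi\|\le C\sqrt M$ for every unit
vector $\Psi\in\cG_N$.

For a suitable constant $\Lambda$, half of the weight of $\Psi$ thus lies in
$|m-N_0|\le\Lambda\sqrt M$. Some $m'$ in this interval then has
$\|\Psi_{m'}\|^2\ge cM^{-1/2}$. Since $Q\Psi=0$, Eq.~(\ref{spread}) applies with
$\rho=0$ and gives
\begin{equation}
G\ge cM^{-1/2}\qquad\hbox{on }\cG_N .
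\label{Glower}
\end{equation}
So the space $P_N\cG$ has dimension $2^{n-1}$.

\emph{Infinite range.} Let $\psi_N$ be a unit vector with $N$ particles,
orthogonal to $P_N\cG$, and let $E=\langle\psi_N|H_\infty|\psi_N\rangle$. We
must show that $E\ge c$.

Starting from $m=N$, define $\psi_{m-2}$ as the state of $m-2$ particles that
minimizes the norm of
\begin{equation}
r_{m-1}=Q_-\psi_m+Q_+\psi_{m-2}.
\end{equation}
This is a least-squares problem, so $Q_+^\dagger r_{m-1}=0$ and
$\|Q_+\psi_{m-2}\|\le\|Q_-\psi_m\|$. Put $\delta_m=\|Q_+Q_-\psi_m\|$. We have
$Q_+r_{m-1}=Q_+Q_-\psi_m$ and $Q_-r_{m-1}=-Q_+Q_-\psi_{m-2}$, and therefore
\begin{equation}
\delta_m^2=\langle r_{m-1}|\Delta_+|r_{m-1}\rangle,\qquad
\delta_{m-2}^2\le\langle r_{m-1}|\Delta_-|r_{m-1}\rangle .
\label{step}
\end{equation}

Two sectors occur in this step: $m-1$ fermions with one boson, and $m-2$
fermions with none. In both of them Eqs.~(\ref{difference}), (\ref{Kbounds})
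and (\ref{Laplacian}) give $\kappa M/2\le\Delta_+\le M$ and
$\Delta_--\Delta_+\le m-N_0$. It follows that $\Delta_-\le q(m-N_0)\Delta_+$,
where
\begin{equation}
q(\sigma)=1+\frac{2\sigma}{\kappa M}\quad(\sigma\ge0),\qquad
q(\sigma)=1+\frac{\sigma}{M}\quad(\sigma<0).
\end{equation}
We conclude that
\begin{equation}
\delta_{m-2}^2\le q\,\delta_m^2,\qquad
\|Q_-\psi_{m-2}\|^2\le q\,\|Q_-\psi_m\|^2,\qquad
\|r_{m-1}\|^2\le\frac{2\delta_m^2}{\kappa M}.
\label{recursion}
\end{equation}

We continue as long as $N-m\le\kappa M/4$. By Eq.~(\ref{window}), only
$O(\sqrt M)$ of the factors $q$ exceed 1, each by $O(M^{-1/2})$. The others are
at most $e^{-|m-N_0|/M}$. The product of the factors from $N$ down to $m$ is
thus at most $Ce^{-c(m-N)^2/M}$. The states $\psi_{N+2},\psi_{N+4},\dots$ are
constructed in the same way, with the signs $+$ and $-$ exchanged and
$q(N_0+n-m)$ in place of $q(m-N_0)$. Since $\delta_N^2=ME/2$, we obtain in both
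directions
\begin{equation}
\|r_m\|^2\le CE\,e^{-c(m-N)^2/M}.
\label{residual}
\end{equation}

Let $\Psi=\sum_m\psi_m$. The components of $Q\Psi$ are the $r_m$ and two end
terms, $Q_-\psi_{m_{\min}}$ and $Q_+\psi_{m_{\max}}$. By the second inequality
in (\ref{recursion}) and its upward analogue, the end terms have squared norm at
most $Ce^{-cM}$. The excited part $\Phi=(1-P)\Psi$ satisfies $Q\Phi=Q\Psi$, and
$\cN\ge1-P$ gives
\begin{equation}
\|\Phi\|^2\le\|Q\Psi\|^2\le C\sqrt M\,E+Ce^{-cM}.
\end{equation}
Now apply Eq.~(\ref{spread}) with $m=N$, $\Lambda=1$ and $\rho^2=CE$, and
average its square over $m'$. The result is
\begin{equation}
\|\Phi_N\|^2\le C\left(M^{-1/2}\|\Phi\|^2+E\right)\le CE+Ce^{-cM}.
\end{equation}
On the other hand $\Phi_N=\psi_N-P_NP\Psi$, and $\psi_N$ is orthogonal to
$P_N\cG$. So $\|\Phi_N\|\ge1$, and $E\ge c$. This proves (i) for $H_\infty$.

\emph{Short range.} We compare distant pairs with close ones, as is done with
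paths in the theory of exclusion processes \cite{Diaconis}. By
Eq.~(\ref{algebra}) we may also write
$A_{xy}=-\alpha_x^-\alpha_y^+-\alpha_y^-\alpha_x^+$. This form and
Eq.~(\ref{A}) give, for either sign,
\begin{equation}
\alpha_z^\pm A_{xy}+\alpha_x^\pm A_{yz}+\alpha_y^\pm A_{zx}=0 .
\end{equation}
Fix a state $\psi$ and put $\nu_{xy}=\|A_{xy}\psi\|$. Applying
Eq.~(\ref{pair}) to $\phi=A_{xy}\psi$, we find
\begin{equation}
\omega\,\nu_{xy}\le\nu_{xz}+\nu_{zy}+\nu_{xw}+\nu_{wy}.
\end{equation}

Choose $z,w$ in a square of side $\ell$ at the midpoint between $x$ and $y$.
Then $\mu(r)=\max_{|x-y|\le r}\nu_{xy}$ obeys
$\mu(r)\le(4/\omega)\,\mu(r/2+\ell)$. After $\lfloor\log_2L\rfloor+1$ iterations
we get $\mu(L)\le CL^{\log_2(4/\omega)}\mu(2\ell)$. Finally,
$\langle\psi|H_\infty|\psi\rangle\le4M\mu(L)^2$ and
$\langle\psi|H_{\rm loc}|\psi\rangle\ge\mu(2\ell)^2$. Therefore
$H_{\rm loc}\ge cL^{-p}H_\infty$. Since $H_{\rm loc}$ annihilates $P_N\cG$, the
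proof of (i) is complete.

\section{LOCAL PROPERTIES OF THE PROJECTED STATES}

The projector $P_N$ is not a local operator, so it could in principle connect
distant vortices. We now show that it does not. On states of parity $(-1)^N$,
\begin{equation}
P_N=\frac1\pi\int_{-\pi/2}^{\pi/2}d\theta\;e^{i\theta(\hat N-N)} .
\label{Fourier}
\end{equation}
It is therefore enough to study the operators
$F_\theta(O)=Pe^{i\theta\hat N}OP$ on $\cG$. Here $O$ need not conserve the
particle number.

\emph{Size of $F_\theta$.} If $O$ is a polynomial of degree at most $d$ in the
$\eta_x$, then for $|\theta|\le\pi/2$
\begin{equation}
\|F_\theta(O)\|\le w_d(\theta)\|O\|,\qquad
w_d(\theta)=\min\left\{1,\,Ce^{d/2-cM\theta^2}\right\}.
\label{overlap}
\end{equation}
Indeed, $O$ maps $\cG$ into the states with $\cN\le d$. So it suffices to bound
the probability of $\cN\le d$ in the state $\Psi'=e^{-i\theta\hat N}\Psi$,
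where $\Psi$ is one of the $2^n$ basis vacua of $\cG$. By Eq.~(\ref{means}),
\begin{equation}
\langle\Psi'|\cN|\Psi'\rangle
=\sum_i\|(e^{i\theta}\alpha_i^++e^{-i\theta}\alpha_i^-)\Psi\|^2
=4\sin^2\theta\,\langle K_-\rangle\ge4\kappa M\sin^2\theta .
\end{equation}
Complete the $\alpha_i$ with $n$ fermions built from the $\gamma_a$. The total
occupation $\cN'$ lies between $\cN$ and $\cN+n$. In $\Psi'$ it is a sum of
independent variables $y\in[0,2]$, and on this interval $e^{-y}\le1-y/3$. The
probability in question is thus at most
$e^{d+n}\langle e^{-\cN'}\rangle\le e^{d+n-\langle\cN\rangle/3}$. This proves
Eq.~(\ref{overlap}). Integration over $\theta$ gives, for even $O$,
\begin{equation}
\|PP_NOP\|\le C\sqrt{(d+1)/M}\;\|O\| .
\label{size}
\end{equation}

\emph{Dressed Majorana operators.} At small $\theta$ the operator $\gamma_a$
can be moved through $e^{i\theta\hat N}$ after a local correction. Put
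$v=e^{i\theta\tau}$, so that $v^Tv=1$ and
$e^{i\theta\hat N}\eta(f)=\eta(vf)e^{i\theta\hat N}$. Define
\begin{equation}
f_a=\left(1+\Pi(v-1)\right)^{-1}u_a,\qquad \Gamma_a=\sqrt2\,\eta(f_a).
\end{equation}
In the matrix norm $\max_x\sum_y|T_{xy}|e^{|x-y|/2\xi}$, the matrix $\Pi(v-1)$
is bounded by $C|\theta|$. The Neumann series therefore converges for
$|\theta|\le\theta_0$, with $\theta_0$ a small constant, and
\begin{equation}
|f_a(x)-u_a(x)|\le C|\theta|\,e^{-|x-r_a|/2\xi}.
\label{dressed}
\end{equation}

By construction $f_a-u_a$ lies in the range of $\Pi$, and $\Pi vf_a=0$. The
first property means that $\Gamma_a-\gamma_a$ annihilates quasiparticles. The
second means that $\eta(vf_a)$ contains only zero modes and creation operators.
Hence
\begin{equation}
\Gamma_aP=\gamma_aP,\qquad
Pe^{i\theta\hat N}\Gamma_a=\sum_bS_{ab}\,\gamma_bPe^{i\theta\hat N},\qquad
S_{ab}=u_b^Tvf_a .
\label{intertwine}
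\end{equation}

For $b\ne a$, Eqs.~(\ref{localization}) and (\ref{dressed}) give
$|S_{ab}|\le Ce^{-cR}$. The diagonal elements are fixed by an exact relation.
The bilinear form $f^Tg$ vanishes on the range of $\Pi$ and on the range of
$\bar\Pi$, and also between either of these and the $u_b$. Thus
\begin{equation}
\sum_bS_{ab}^2=(vf_a)^T(vf_a)=f_a^Tf_a=1 .
\end{equation}
Since $S_{aa}=1+O(\theta)$, for small $\theta_0$ we must have
$|S_{aa}-1|\le Ce^{-cR}$.

\emph{Local operators.} Let $O$ be even and supported on a set $X$ of diameter
at most $\epsilon R$, with $\epsilon<1/2$. Its degree is at most the number $d$
of indices in $X$, and $d\le C(1+\epsilon R)^2$. By Eq.~(\ref{intertwine}),
\begin{equation}
F_\theta(O)\,\gamma_a=\sum_bS_{ab}\,\gamma_bF_\theta(O)+F_\theta([O,\Gamma_a]).
\end{equation}
The commutator $[O,\Gamma_a]=\sqrt2\sum_{x\in X}f_a(x)[O,\eta_x]$ is supported
on $X$. Its norm is at most $Ce^{-cR}\|O\|$ unless $r_a$ is closer than $R/4$
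to $X$, and that can happen for at most one vortex. For all $a$ but one we
therefore have
\begin{equation}
\|[F_\theta(O),\gamma_a]\|\le Ce^{-cR}\,w_d(\theta)\|O\| .
\label{commutator}
\end{equation}

An even operator on $\cG$ that commutes with $2n-1$ of the $\gamma_a$ is a
number. This is because an even monomial in the $\gamma$'s commutes with
$\gamma_a$ only if it does not contain $\gamma_a$. Apply to $F=F_\theta(O)$ the
averages $F\to\frac12(F+\gamma_aF\gamma_a)$ for these $2n-1$ values of $a$. The
averages commute and do not increase the norm. The result is a number, and it
differs from $F$ by at most $\frac12\sum_a\|[F,\gamma_a]\|$, which is bounded by
Eq.~(\ref{commutator}).

It remains to integrate in Eq.~(\ref{Fourier}). The range
$|\theta|\le\theta_0$ gives a number and an error of at most
$Ce^{-cR}\sqrt{(d+1)/M}\,\|O\|$. Since $R^2\le M$, we can fix $\epsilon$ so
small that $w_d(\theta)\le Ce^{-cM}$ for $|\theta|>\theta_0$. Powers of $R$ are
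absorbed by decreasing $c$. We arrive at
\begin{equation}
\|PP_NOP-\lambda(O)\|\le CM^{-1/2}e^{-cR}\|O\|\qquad\hbox{on }\cG_N,
\label{key}
\end{equation}
where $\lambda(O)$ is a number.

The factor $M^{-1/2}$ matches the lower bound (\ref{Glower}), and this is why
the final estimates do not depend on the volume. Taking $O=1$, we find
\begin{equation}
G=g_N\left(1+O(e^{-cR})\right),\qquad g_N\ge cM^{-1/2},
\label{Gscalar}
\end{equation}
with $g_N$ a positive number. For a number-conserving $O$ one has
$J^\dagger OJ=G^{-1/2}(PP_NOP)G^{-1/2}$. Equations (\ref{size}), (\ref{key})
and (\ref{Gscalar}) now give (ii).

\section{STATISTICS OF VORTICES}

By (i), the map $Y(t)=P_NW(t)$ is a bijection from $\cG_N(0)$ onto the
$N$-particle ground space at time $t$. A ground state $\psi(t)=Y(t)\chi(t)$ is
transported adiabatically if $\dot\psi$ is orthogonal to the ground space, that
is, if $Y^\dagger\dot\psi=0$. This gives the exact equation
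\begin{equation}
\dot\chi=-W^\dagger\,G^{-1}(PP_N\hat kP)\,W\chi ,
\label{transport}
\end{equation}
in which $P$, $G$, $\hat k$ and $W$ are taken at time $t$.

Consider the terms $k_{xy}\eta_x\eta_y$ of $\hat k$. To those with
$|x-y|\le\epsilon R$ we apply Eq.~(\ref{key}). To the others we apply
Eq.~(\ref{size}) with $d=2$, together with
$1\le e^{-\epsilon R/\xi}e^{|x-y|/\xi}$. Using Eq.~(\ref{Gscalar}), we obtain
\begin{equation}
\left\|G^{-1}PP_N\hat kP-\beta(t)\right\|
\le Ce^{-cR}\sum_{x,y}|k_{xy}|e^{|x-y|/\xi},\qquad
\beta(t)=\frac{\tr\,PP_N\hat k}{\tr\,PP_N}.
\end{equation}

Put $\delta=(1+\cL)e^{-cR}$. We may assume that $\delta$ is small, since
otherwise (iii) is trivial. The propagator of Eq.~(\ref{transport}) from $t=0$
to $t=1$ is then $\zeta(1+O(\delta))$, where $\zeta=\exp(-\int_0^1\beta\,dt)$
is a number. The initial state $J\phi$ corresponds to $\chi(0)=G^{-1/2}\phi$.
At the end of the braid $\psi(1)=P_NB\chi(1)$, and $J^\dagger P_N=G^{1/2}$ on
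$\cG_N$. Therefore
\begin{equation}
J^\dagger B_NJ=\zeta\,G^{1/2}B\,(1+O(\delta))\,G^{-1/2}=\zeta\,(B+O(\delta)).
\end{equation}
Both $J^\dagger B_NJ$ and $B$ are unitary, so $|\zeta|=1+O(\delta)$. This
proves (iii), with
\begin{equation}
\varphi_N=-\,{\rm Im}\int_0^1dt\;\frac{\tr\,PP_N\hat k}{\tr\,PP_N}.
\label{phase}
\end{equation}

The two properties emphasized in Ref.~\cite{Review} thus hold without violation
of number conservation. The ground-state entropy of $2n$ vortices is
$(n-1)\ln2$, so each additional pair contributes $\frac12\ln2$ per vortex. For
$n\ge2$ the exchange (\ref{Ivanov}) has order four up to a phase and up to the
exponentially small error, and exchanges of adjacent pairs do not commute. The
deviation of a real evolution of duration $T$ from adiabatic transport is at
most $1/T$ times a polynomial in the inverse gap and in the norms of $\dot H$
and $\ddot H$ \cite{Jansen}. By Eq.~(\ref{gaps}), a braid of the lattice
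vortices of Sec.~2 can therefore be carried out with $H_{\rm loc}$, to any fixed
accuracy, in a time polynomial in $L$ and in the number of hops.

The result also answers the question of Ref.~\cite{LL1} about projected states.
Let $R$ and $L$ grow at a fixed ratio, so that the braid encloses a finite
fraction of the sample. Then $\cL$ grows only as a power of $R$, and the right
side of Eq.~(\ref{braid}) tends to zero. The braiding matrix of four or more
vortices has no correction proportional to the enclosed area. This does not
contradict the correction found there for two vortices, which is a difference
of phases between states of even and odd $N$. Such a difference can arise from
the dependence of Eq.~(\ref{phase}) on $N$. At fixed $N$ this phase is common
to all the degenerate states.

Reference \cite{LL1} also considers deformations of the condensate that go
beyond projection. One class of them is covered by the same proof. Let $V(t)$
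be a circuit of bounded depth, made of number-conserving gates of bounded
range, which may follow the vortices and is restored at the end of the braid.
The Hamiltonian $VHV^\dagger$ has the same spectrum as $H$, and its ground
states are $VP_N\Psi$. Conjugation by $V$ enlarges the support of an operator
by a bounded amount. In Eq.~(\ref{transport}), $\hat k$ is replaced by
$\hat k+V^\dagger\dot V$, and $V^\dagger\dot V$ is a sum of local even terms.
So (i)--(iii) hold for the deformed states, with $J$ replaced by $VJ$, a smaller
$\epsilon$, and $\cL$ increased by the time integral of the norms of these
terms.

Several problems remain open. The Hamiltonians (\ref{H}) are specially chosen,
and their vortices are pinned by the couplings. We have not proved stability
under a generic change of the interaction, and we make no claim about the
actual interaction of $^3$He atoms or about Coulomb forces. A short-range
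superfluid is expected to have a gapless collective mode, so no
size-independent gap is expected for $H_{\rm loc}$, but the exponent $p$ in
Eq.~(\ref{gaps}) is unlikely to be optimal. Finally, the phase (\ref{phase})
depends on the path. We have not extracted from it the universal Abelian part,
which in mean-field theory is the topological spin of the vortex
\cite{Kitaev}.

\end{document}
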